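# The invariant subspace property for non-normable Fréchet spaces: two classification theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which smooth sequence spaces of infinite type have the invariant subspace property. This class contains all infinite-dimensional closed subspaces of $s$ with a regular basis. Both answers occur: in particular, there is a nuclear Fréchet space with a basis and a continuous norm on which every non-scalar operator has a non-trivial hyperinvariant subspace. We also determine exactly which Fréchet spaces without a continuous norm have the property, with no basis or approximation hypothesis. Finally, the property fails for every power series space, and for every Köthe space with a continuous norm that is neither normable nor nuclear.

## 1. Introduction

Operators are continuous and linear. An operator on $X$ is *transitive* if its only closed invariant subspaces are $\{0\}$ and $X$. The space $X$ has the *invariant subspace property* (ISP) if it carries no transitive operator. A closed subspace is *hyperinvariant* for $T$ if it is invariant under every operator commuting with $T$.

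### Known results

Enflo [4] and Read [14] found Banach spaces without the ISP, and Argyros and Haydon [1] found a separable infinite-dimensional one with it. A recent preprint [3] announces transitive operators on Hilbert space; we do not use it. For non-normable Fréchet spaces there are two cases.

*With a continuous norm.* Atzmon [2] constructed a transitive operator on a nuclear space. Goliński [6] treated classical spaces such as $s$, $H(\mathbb C)$ and $H(\mathbb D)$. Menet [11] gave sufficient conditions on a Schauder basis for the existence of an operator with no non-trivial closed invariant subset. All these results are negative. To my knowledge, no separable non-normable space with a continuous norm was known to have the ISP.

*Without a continuous norm.* The space $\omega$ of all sequences has the ISP [8], and so does $\omega\times Y$ whenever $Y$ has a continuous norm [11]. Goliński and Przestacki [7] showed that $C^\infty(\mathbb R)$ does not. Menet [12] proved that, among such spaces with a Schauder basis, only the spaces $\omega\times Y$ have the ISP.

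### New results

Let $a=(a_k(n))_{k\ge0,\,n\ge1}$ satisfy
$$a_0(n)=1,\qquad 1\le a_k(n)\le a_k(n+1),\qquad a_k(n)^2\le a_{k+1}(n),\qquad a_1(n)\to\infty,$$
and put
$$\lambda(a)=\Big\{x\in\mathbb C^{\mathbb N}: p_k(x)=\sum_n|x_n|a_k(n)<\infty\text{ for all }k\Big\}.$$
These are the non-normable *smooth sequence spaces of infinite type*, or $G_\infty$-spaces. Up to isomorphism they include all infinite-dimensional nuclear Fréchet spaces with a regular basis and Vogt's property (DN): normalize the basis in the dominating norm.

**Theorem A.** *The following are equivalent.*

1. *$\lambda(a)$ has the ISP.*
2. *Every non-scalar operator on $\lambda(a)$ has a non-trivial hyperinvariant subspace.*
3. *Both of the following hold:*
   - **(A1)** *there are $d,N\ge1$ such that, for every $M$, $\ a_M(n)\le a_N(n+d)$ for all large $n$;*
   - **(A2)** *for every $M$ there is $K$ such that $a_M(n)^n\le a_K(n)$ for all large $n$.*

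Here are three nuclear examples, with $k\ge1$.

| $\log a_k(n)$ | (A1) | (A2) | ISP |
|---|---|---|---|
| $(n+1)^k\,2^{n^2}$ | yes | yes | **yes** |
| $(n+1)^k\,n!$ | no | yes | no |
| $2^k\,2^{n^2}$ | yes | no | no |

The next two theorems hold for real or complex scalars.

**Theorem B.** *Let $X$ be a Fréchet space without a continuous norm, with topology given by increasing seminorms $(p_k)$. Then $X$ has the ISP if and only if $X$ is non-separable or $\ker p_{k+1}$ has finite codimension in $\ker p_k$ for all large $k$.*

The Köthe space $\lambda^p(b)$, $1\le p<\infty$, has seminorms $\|(x_nb_k(n))_n\|_{\ell_p}$, where $0\le b_k\le b_{k+1}$. It is a *power series space* if $b_k(n)=e^{t_k\alpha_n}$, where $0\le\alpha_n\uparrow\infty$ and $t_k$ increases strictly to $r\in\{0,\infty\}$.

**Theorem C.** *A separable Fréchet space $X$ with a continuous norm carries a transitive operator in each of the following cases.*

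- **(a)** *$X$ contains a complemented copy of a power series space, of either type and with any exponent sequence.*
- **(b)** *$X$ contains a complemented copy of an infinite-dimensional complemented subspace of $s$.*
- **(c)** *$X$ is a Köthe space $\lambda^p(b)$ that is neither normable nor nuclear.*

Thus a non-normable Köthe space with a continuous norm can have the ISP only if it is nuclear. We do not classify all nuclear Köthe spaces, and we do not claim that our transitive operators lack invariant closed subsets.

### Methods

All negative results follow from one basis-free criterion, Theorem 2.1. If a functional $\varphi$ annihilates the orbit of $y$ under a nilpotent finite-rank operator, a small perturbation makes $y$ reachable from every $x$ with $\varphi(x)\ne0$. We arrange this orthogonality by moving $\varphi$ and $y$ slightly, in different seminorms.

Adjoining small chains of vectors and selecting polynomials by compactness are ideas of Read [14]. The slow passage through the kernels and the normalization in Lemma 2.3 are adapted from [7, 12]. The positive result uses contour integrals along carefully chosen circles, in the spirit of [5], and ends with the Lomonosov–Hilden argument [9, 13].

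## 2. A criterion for the existence of transitive operators

Let $X$ be a separable infinite-dimensional Fréchet space with increasing seminorms $(p_k)_{k\ge1}$. Let $\|A\|_{l\to k}$ and $p_k^*(f)$ be the best constants, possibly infinite, in $p_k(Ax)\le Cp_l(x)$ and $|f(x)|\le Cp_k(x)$. Write $(f\otimes v)x=f(x)v$, and put
$$\rho_K(A,B)=\max_{1\le j,k\le K}\|A^j-B^j\|_{k+1\to k}.$$

We work in one of two settings.

- **(I)** $p_1$ is a norm, $X_0$ is a dense subspace of $X$, and $\Phi$ is a space of $p_1$-continuous functionals separating the points of $X$.
- **(II)** With $Z_0=X$ and $Z_k=\ker p_k$, each $Z_{k-1}/Z_k$ is infinite-dimensional. Here $X_0=X$ and $\Phi=X'$.

Let $\mathcal F=\operatorname{span}\{f\otimes v:f\in\Phi,\ v\in X_0\}$.

Fix finite sets $E\subset X_0$ and $\Psi\subset\Phi$. A vector in $X_0$ is *fresh* if every member of $\Psi$ vanishes on it. A functional in $\Phi$ is *fresh* if it vanishes on $E$. An operator is *fresh* if it is a finite sum of terms $g\otimes v$ with $g,v$ fresh. To be fresh with respect to a given operator in $\mathcal F$ means that $E$ and $\Psi$ contain the factors in a representation of that operator. Every product of a fresh object and an old one is then zero.

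Fresh pairs $(w,w^*)$ with $w^*(w)=1$ always exist. In (I), take a fresh $w\notin\operatorname{span}E$ and use that $\Phi$ separates points. In (II), we can even prescribe a *level* $k\ge1$, meaning that $w\in Z_{k-1}$ and $w^*$ is $p_k$-continuous. Indeed, take a fresh $w\in Z_{k-1}$ outside $\operatorname{span}E+Z_k$ and apply Hahn–Banach in $X/Z_k$. Repetition gives fresh biorthogonal systems of any finite length.

For $d\ge0$, a *$d$-triple* is $(S,v,g)\in\mathcal F\times X_0\times\Phi$ with $S$ nilpotent and
$$g(S^dv)=1,\qquad g(S^jv)=0\quad(j>d).$$

**Theorem 2.1.** *In setting (I) or (II), assume:*

**(H)** *For all $N\ge1$ and $d\ge0$ there is $M$ with the following property. For every $K$ and all finite $E,\Psi$, there are fresh $d$-triples $(S_n,v_n,g_n)$ with $p_M^*(g_n)<\infty$ and*
$$\sup_n\rho_K(S_n,0)<\infty,\qquad p_N(v_n)\,p_M^*(g_n)\to0 .$$

*Then $X$ carries a transitive operator.*

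It is important for Theorem A that $M$ may depend on $d$. We need two lemmas.

**Lemma 2.2.** *Assume (H). For all $N,d$ there is $M=M(N,d)$ with the following property. Given scalars $c_0,\dots,c_d$, an integer $K$, $\varepsilon>0$ and finite $E,\Psi$, there are fresh $S,v,g$, with $S$ nilpotent, such that $\rho_K(S,0)$, $p_N(v)$ and $p_M^*(g)$ are less than $\varepsilon$, and*
$$g(S^jv)=c_j\quad(j\le d),\qquad g(S^jv)=0\quad(j>d).$$

*Proof.* Let $M$ be the largest of the indices given by (H) for $0,\dots,d$. Take $d$-triples as in (H), and fix $\eta>0$ with $\rho_K(\eta S_n,0)<\varepsilon/2$ for all $n$. For large $n$ and a suitable $\tau>0$, the objects
$$S'=\eta S_n,\qquad v'=\tau v_n,\qquad g'=c_d\eta^{-d}\tau^{-1}g_n$$
satisfy $p_N(v'),p_M^*(g')<\varepsilon/2$. The numbers $g'(S'^jv')$ have the required values for $j\ge d$.

If $d>0$, induction gives $S'',v'',g''$, fresh also with respect to $S',v',g'$ and with bounds $\varepsilon/2$, which correct the values for $j<d$. Add the two triples. All mixed products vanish. ∎

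**Lemma 2.3.** *Let $A\in\mathcal F$ be nilpotent, and let $\varphi\in\Phi$ and $y\in X_0$ satisfy $\varphi(A^jy)=0$ for all $j\ge0$. Given integers $K,t\ge1$, $\varepsilon>0$ and finite $E,\Psi$, there are a nilpotent $B\in\mathcal F$ and an integer $\Delta\ge1$ such that:*

- **(a)** *$\rho_K(A,B)<\varepsilon$.*
- **(b)** *Let $f\in\Psi$ and $u\in E$. If $\varphi(A^ju)=0$ for all $j$, or if $f(A^jy)=0$ for all $j$, then $f(B^ju)=f(A^ju)$ for all $j$.*
- **(c)** *If $x\in X$, $p_1(x)\le t$ and $|\varphi(x)|\ge1/t$, then $p_t(Q(B)x-y)<1/t$ for some polynomial $Q$ whose degree and sum of moduli of coefficients are at most $\Delta$.*

*Proof.* Choose $\nu\ge K$ with $A^\nu=0$, and let $\ell=(K+1)\nu$. Take a biorthogonal system $(w_i,w_i^*)_{i=1}^\ell$ that is fresh with respect to $E,\Psi,A,\varphi,y$. In setting (II), give the first $\nu$ pairs level $K+1$, the next $\nu$ pairs level $K$, and so on down to level $1$. In both settings, $w_i^*$ is $p_1$-continuous for $i>\ell-\nu$.

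For $\eta>0$ put
$$B=A+\eta\Big(\varphi\otimes w_1+\sum_{i=1}^{\ell-1}w_i^*\otimes w_{i+1}+w_\ell^*\otimes y\Big).$$
Extend the notation by $w_{\ell+1+i}=\eta^{-i}A^iy$ and $w_{-i}^*=\eta^{-i}\varphi A^i$ for $i\ge0$. Then $Bw_i=\eta w_{i+1}$ for all $i\ge1$. Also $(B-A)A^i=\eta\,\varphi A^i\otimes w_1$ for $i\ge1$. The identity $B^j-A^j=\sum_{i<j}B^{j-1-i}(B-A)A^i$ therefore gives
$$B^j=A^j+\eta^j\sum_{i=1-j}^{\ell}w_i^*\otimes w_{i+j}\qquad(j\ge1).\tag{2.1}$$
Since $w_i^*=0$ for $i\le-\nu$ and $w_i=0$ for $i>\ell+\nu$, the operator $B$ is nilpotent.

(a) Let $j,k\le K$. Each term $\eta^jw_i^*\otimes w_{i+j}$ in (2.1) is a fixed operator times a positive power of $\eta$. So it suffices to check that its $\|\cdot\|_{k+1\to k}$ norm is finite, and then to fix $\eta$ small. In (I) finiteness is clear. In (II) there are three cases.

- If $i\le0$, then $w_{i+j}\in Z_K$.
- If $i+j>\ell$, then $w_i^*$ is $p_1$-continuous.
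- Otherwise the two levels differ by at most one, so either $p_k(w_{i+j})=0$ or $w_i^*$ is $p_{k+1}$-continuous.

(b) By freshness, $w_i^*(u)f(w_{i+j})=0$ unless $i\le0$ and $i+j>\ell$. In that case it vanishes by hypothesis.

(c) By (2.1), $B^\nu x=h(x)+r(x)$, where $h(x)\in H=\operatorname{span}\{w_1,\dots,w_\ell\}$ collects the terms with $i\le\ell-\nu$, and $r(x)\in Y=\operatorname{span}\{A^iy:i\ge0\}$ collects the others. The coefficient of $w_\nu$ in $h(x)$ is $\eta^\nu\varphi(x)$, while $r(x)$ involves only $p_1$-continuous functionals.

Fix a norm $|\cdot|$ on $H+Y$. For the vectors $x$ in (c), there are uniform bounds $|h(x)|\ge c>0$ and $|r(x)|\le C$. Hence $B^\nu x/|h(x)|$ lies in the compact set
$$\mathcal K=\{h+r: h\in H,\ r\in Y,\ |h|=1,\ |r|\le C/c\}.$$
Each $u\in\mathcal K$ equals $B^iq(B)w_1$ for some $i<\ell$ and some polynomial $q$ with $q(0)\ne0$. As $B$ is nilpotent, $q(B)^{-1}$ is a polynomial in $B$. Thus $y=\eta^{-\ell}B^\ell w_1=Q_u(B)u$ for some polynomial $Q_u$.

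The inequality $p_t(Q_u(B)u'-y)<1/t$ holds for all $u'$ near $u$, so finitely many $Q_u$ suffice for all of $\mathcal K$. Take $Q(z)=z^\nu Q_u(z)/|h(x)|$ with the appropriate one. ∎

*Proof of Theorem 2.1.* Choose a dense sequence $(x_m)_{m\ge1}$ in $X_0$. Since $X\setminus\{0\}$ is Lindelöf, there is a sequence $(f_t)_{t\ge1}$ in $\Phi$ separating the points of $X$.

We construct nilpotent operators $T_t\in\mathcal F$, vectors $y_m^t\in X_0$, integers $\Delta_t$, and a growing finite list of *sensors*. Initially $T_0=0$, $y_m^0=x_m$, and the list is empty. A sensor of rank $m$ is a triple $(f,m,d)$, with $f\in\Phi$, which from its creation onwards satisfies
$$f(T_t^jy_i^t)=0\quad\text{if } i<m\text{ and }j\ge0,\text{ or if }i=m\text{ and }j>d.\tag{2.2}$$

**Stage $t\ge1$.** Put $K_t=\max(t,\Delta_1,\dots,\Delta_{t-1})$ and $\varepsilon_t=2^{-t}/K_t$. Add to the list a sensor $(f_t,1,d)$, where $T_{t-1}^d=0$. All listed ranks are at most $t$, since each stage will raise the largest rank by at most one.

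Now select a sensor $(f,m,d)$ from the list, by a rule under which every sensor is selected infinitely often. Apply Lemma 2.2 with $N=m$, with $K_t,\varepsilon_t$, and with $c_j=-f(T_{t-1}^jy_m^{t-1})$. Take $S,v,g$ fresh with respect to $T_{t-1}$, the listed functionals and $y_1^{t-1},\dots,y_t^{t-1}$. Set
$$A=T_{t-1}+S,\qquad \varphi_t=f+g,\qquad y_m^t=y_m^{t-1}+v,\qquad y_i^t=y_i^{t-1}\ \ (i\ne m).$$
Then $A^j=T_{t-1}^j+S^j$ for $j\ge1$. By freshness, every listed sensor satisfies (2.2) with $A$ in place of $T_t$. By the choice of the $c_j$,
$$\varphi_t(A^jy_i^t)=0\qquad(i\le m,\ j\ge0).\tag{2.3}$$

Apply Lemma 2.3 to $A,\varphi_t,y_m^t$ and $K_t,t,\varepsilon_t$, with $E=\{y_1^t,\dots,y_t^t\}$ and with $\Psi$ consisting of $\varphi_t$ and the listed functionals. Call the results $T_t$ and $\Delta_t$.

Consider a listed sensor $(f',m',d')$ and an index $i\le m'$. If $i\le m$, then $\varphi_t$ annihilates the $A$-orbit of $y_i^t$. If $i>m$, then $m<m'$, so $f'$ annihilates the $A$-orbit of $y_m^t$. In either case Lemma 2.3(b) shows that (2.2) persists. It also shows that (2.3) holds for $T_t$. We end the stage by adding the sensor $(\varphi_t,m+1,d'')$, where $T_t^{d''}=0$.

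**The limit.** We have $\rho_{K_t}(T_{t-1},T_t)<2\varepsilon_t$, so $Tx=\lim T_tx$ exists for all $x$. By Banach–Steinhaus the $T_t$ are equicontinuous. Hence $T$ is an operator and $T_t^jx\to T^jx$. Summing the estimates of the later stages gives
$$\|T^j-T_t^j\|_{k+1\to k}\le 2^{1-t}/\Delta_t\qquad(j\le\Delta_t,\ k\le t).\tag{2.4}$$
The vector $y_m^t$ changes only at stages $t\ge m$, so $p_m(y_m^t-x_m)\le2^{1-m}$.

**Transitivity.** Let $x\ne0$. Suppose a sensor $(f,m,d)$ has $f(x)\ne0$. Along the stages $t$ at which it is selected,
$$|\varphi_t(x)-f(x)|\le\varepsilon_t\,p_{M(m,d)}(x)\to0.$$
So some sensor of rank $m+1$ does not vanish at $x$. Since the $f_t$ separate points, induction shows that such sensors exist in every rank.

Fix one of rank $m$. At all late stages $t$ at which it is selected, $p_1(x)\le t$ and $|\varphi_t(x)|\ge1/t$. Lemma 2.3(c) and (2.4) then give a polynomial $Q$ with
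$$p_m(Q(T)x-x_m)\le 2^{1-t}p_{m+1}(x)+1/t+2^{1-m}.$$
Thus the $p_m$-distance from $x_m$ to $\operatorname{span}\{T^jx:j\ge0\}$ is at most $2^{1-m}$. Every tail of $(x_m)$ is dense, so this span is dense. Hence $T$ is transitive. ∎

## 3. Spaces without the ISP

### 3.1. Proof of Theorem B

A non-separable space has the ISP, because closed cyclic subspaces are separable. If $X$ has no continuous norm and $\ker p_{k+1}$ has finite codimension in $\ker p_k$ for all large $k$, then $X$ has the ISP by [11, Theorem 2.1].

In the remaining case, a subsequence of the seminorms puts us in setting (II). Given $N,d$, let $M=N+1$, and take a fresh biorthogonal system $w_0,\dots,w_d$ of level $N+1$. Then
$$S=\sum_{i<d}w_i^*\otimes w_{i+1},\qquad v=w_0,\qquad g=w_d^*$$
is a $d$-triple with $p_N(v)=0$ and $p_M^*(g)<\infty$. For $j\ge1$, the norm $\|S^j\|_{k+1\to k}$ is zero if $k\le N$ and finite if $k>N$. The constant sequence of triples verifies (H). ∎

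### 3.2. A triple built on one good direction

From now on we are in setting (I). The next construction needs only one direction in which $p_M$ is much larger than $p_N$.

Let $m>d$ and $0<\delta\le\frac12$. Let $w_0,\dots,w_m,u_0,\dots,u_m$, with their functionals, be a fresh biorthogonal system. Put
$$S=\delta\,w_0^*\otimes w_0+\sum_{i=0}^{m-1}\big(w_i^*\otimes w_{i+1}+u_i^*\otimes u_{i+1}\big)-w_m^*\otimes\sum_{i=0}^m\delta^{m+1-i}w_i,\tag{3.1}$$
$$v=\frac{w_0}{p_N(w_0)}+\frac{u_0}{p_N(u_0)},\qquad g=\delta^{-d}p_N(w_0)\,w_0^*-p_N(u_0)\sum_{i=d+1}^m\delta^{i-d}u_i^*.$$
By induction, $S^jw_0=\sum_{i\le j}\delta^{j-i}w_i$ for $j\le m$, and then $S^{m+1}w_0=0$. These vectors span the same space as the $w_i$, so $S^{m+1}=0$. Moreover $g(S^jv)$ equals $\delta^{j-d}$ for $j\le d$ and $0$ for $j>d$. Hence $(S,v,g)$ is a fresh $d$-triple, and
$$p_N(v)p_M^*(g)\le2\delta^{-d}p_N(w_0)p_M^*(w_0^*)+4\delta\,p_N(u_0)\max_ip_M^*(u_i^*).\tag{3.2}$$

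In Sections 3.3 and 3.4, $X_0$ and $\Phi$ consist of the finitely supported sequences, so anything supported on sufficiently large indices is fresh. To bound $\rho_K(S,0)$ it is enough to bound $\|S\|_{k\to k}$ for $k\le K$.

### 3.3. Proof of (1)⇒(3) in Theorem A

We verify (H) when (3) fails.

*Suppose (A1) fails.* Given $N\ge1$ and $d\ge0$, there is $M\ge1$ with $a_N(n+d)<a_M(n)$ for infinitely many $n$. For these $n$ take
$$S=\sum_{i<d}e_{n+i+1}^*\otimes e_{n+i},\qquad v=e_{n+d},\qquad g=e_n^*.$$
Then $\|S\|_{k\to k}\le1$ for all $k$, and $p_N(v)p_{M+1}^*(g)\le1/a_M(n)\to0$.

*Suppose (A1) holds, with constants $d_0,N_0$, but (A2) fails for $M_0$.* Put $h=\max(M_0,N_0)+3$. Given $N,d$, put $M=\max(h,N)+d+1$. Given $K$, let $n\to\infty$ through indices with $a_K(n)<a_{M_0}(n)^n$. Use (3.1) with
$$m=\lfloor n/4\rfloor,\qquad\delta=1/a_h(n),\qquad w_i=e_{n-i},\qquad u_i=e_{n-m-1-i}.$$
For $k\le K$,
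$$\|S\|_{k\to k}\le2+\sum_{i=0}^m\delta^{m+1-i}a_K(n-i).$$
Let $n$ be large. If $i\ge d_0$, then $a_K(n-i)\le a_{N_0}(n)\le1/\delta$, so these terms sum to at most $2$. If $i<d_0$, then $\delta^{m+1-i}\le\delta^{n/8}\le a_{M_0}(n)^{-n}$, so each such term is at most $1$. Thus $\|S\|_{k\to k}\le d_0+4$. By (3.2) and (A1),
$$p_N(v)p_M^*(g)\le\frac{2a_h(n)^da_N(n)}{a_M(n)}+\frac{4a_{N_0}(n)}{a_h(n)}\to0 .\qquad∎$$

### 3.4. Proof of Theorem C(c)

By the Grothendieck–Pietsch criterion [10, Ch. 28], $\lambda^p(b)$ is nuclear exactly when, for each $k$, some $K$ satisfies $\sum_nb_k(n)/b_K(n)<\infty$. After deleting finitely many seminorms and rescaling the basis, we may therefore assume that $b_1=1$ and $\sum_n1/b_K(n)=\infty$ for all $K$.

Given $N$, non-normability gives $M>N$ with $b_M/b_N$ unbounded. Fix $d$ and $K\ge M$, and discard the finitely many indices that are not fresh.

Call two indices equivalent if they have the same values of $\lfloor\log_2b_k\rfloor$ for all $k\le K$. At most $(t+1)^K$ classes have $\lfloor\log_2b_K\rfloor=t$. If the sizes of these classes were uniformly $O(2^{t/2})$, then $\sum1/b_K(n)$ would converge. Hence there are arbitrarily large $m$ for which some class has at least $2m+2$ elements and satisfies $b_K\le m^2$.

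Given $\delta\le\frac12$, choose $n$ with $b_N(n)/b_M(n)\le\delta^{d+1}$. Then choose such an $m>d$ with $\delta^{m+1}m^2b_K(n)\le1$. Put $w_0=m^2e_n$, and let $w_1,\dots,w_m,u_0,\dots,u_m$ be distinct unit vectors from the class, different from $e_n$.

Let $k\le K$. In (3.1), the terms $\delta w_0^*\otimes w_0$ and $w_0^*\otimes w_1$ each have $\|\cdot\|_{k\to k}$ norm at most $1$. The remaining shift has norm at most $2$, and the last term at most $3$. So $\|S\|_{k\to k}\le7$. The right side of (3.2) is at most $10\delta$. Letting $\delta\to0$ proves (H). ∎

### 3.5. Proof of Theorem C(a) and (b)

**Proposition 3.1.** *Let $X$ be a separable Fréchet space with increasing norms $(p_k)$. Let $z_n\in X$, $f_n\in X'$ and $r_n\to\infty$, with $f_n(z_n)=1$. Suppose that for every $k$ there are $l$ and $C,c>0$ with*
$$p_k(z_n)p_1^*(f_n)=O(r_n^C),\qquad p_k(z_n)p_l^*(f_n)=O(r_n^{-c}).$$
*Then $X$ carries a transitive operator.*

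*Proof.* The second estimate shows that $X$ is not normable, so it is infinite-dimensional. Passing to a subsequence of the norms, assume $l=k+1$, and write $c=c_k$. Rescale so that $p_1^*(f_n)=1$. Let $X_0=X$, and let $\Phi$ consist of all $p_1$-continuous functionals.

Given $N,d$, put $M=N+1$ and $\delta=\delta_n=r_n^{-c_N/(d+1)}$. Given $K$, fix $m>d$ so large that $\delta_n^{m+1}p_K(z_n)\to0$. Fix a fresh biorthogonal system $w_1,\dots,w_m,u_0,\dots,u_m$.

The pairing of $X$ and $\Phi$ is non-degenerate. So there is a projection $P\in\mathcal F$ that fixes these vectors and $E$, and whose adjoint fixes their functionals and $\Psi$. We have
$$|f_n(Pz_n)|\le\|P\|_{1\to2}\,p_1(z_n)p_2^*(f_n)\to0.$$
For large $n$, complete the fresh system by
$$w_0=(I-P)z_n,\qquad w_0^*=\frac{f_n(I-P)}{1-f_n(Pz_n)}.$$
Then $p_k(w_0)=O(p_k(z_n))$ and $p_k^*(w_0^*)=O(p_k^*(f_n))$ for every $k$. Hence the right side of (3.2) is $O(\delta_n)$.

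Write (3.1) as $S=\delta\Pi+R$, where $\Pi=w_0^*\otimes w_0$ is idempotent. The operators
$$R,\qquad \Pi R=-\delta^{m+1}w_m^*\otimes w_0,\qquad R\Pi=w_0^*\otimes w_1,\qquad \Pi R\Pi=0$$
have $\|\cdot\|_{1\to K}$ norms bounded in $n$. The same is therefore true of each fixed word in $\Pi,R$ that contains $R$. Also $\|\Pi\|_{k+1\to k}\to0$ for each $k$. So $\rho_K(S,0)$ stays bounded, and (H) holds. ∎

For (a), let $z_n$ be the unit vectors of the power series space, let $f_n$ be the coordinate functionals composed with the projection, and let $r_n=e^{\alpha_n}$. For each $k$ there is $t<r$ with $p_k(z_n)=O(r_n^t)$. For each $t'<r$ there is $l$ with $p_l^*(f_n)=O(r_n^{-t'})$. After deleting finitely many seminorms, Proposition 3.1 applies.

For (b), let $\pi$ project $X$ onto $Y$, and identify $Y$ with the range of a projection $P=(P_{ij})$ on $s$. We claim that, for some $C$, infinitely many $i$ admit $j\le i^C$ with $|P_{ij}|\ge i^{-C}$.

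Suppose not. Then, for every $k$, the numbers $i^k|P_{ij}|$ are bounded on $\{j\le i^k\}$. Continuity gives $|P_{ij}|\le C_0j^c$, so $i^k|P_{ij}|\le C_0j^{c+1}$ on $\{j>i^k\}$. Thus $P$ maps a neighbourhood of zero to a bounded set. This makes the nuclear space $Y$ normable, hence finite-dimensional, a contradiction.

Along the pairs $(i,j)$ of the claim, take $z=Pe_j/P_{ij}$, $f=e_i^*\circ\pi$ and $r=i$. Each $p_k(z)$ grows at most polynomially in $i$, and for each $t$ some $p_l^*(f)$ is $O(i^{-t})$. Proposition 3.1 applies again. ∎

## 4. Spaces with the ISP

The implication (2)⇒(1) in Theorem A is trivial, so it remains to prove (3)⇒(2). Let $X=\lambda(a)$ satisfy (A1), with constants $d,N$, and (A2). Let $T=(t_{ij})$ be an operator on $X$.

We have $\|A\|_{l\to k}=\sup_jp_k(Ae_j)/a_l(j)$. Hence $|T|=(|t_{ij}|)$ is an operator, and so is every matrix dominated entrywise by it. Fix $c$ with $C_0=\|T\|_{c\to0}<\infty$. Let $P_n$ project onto the first $n$ coordinates, and let $T_n$ be the $n\times n$ matrix $P_nTP_n$.

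We use two elementary facts. First,
$$p_k((I-P_n)x)\le p_{l+1}(x)/a_l(n+1)\qquad(l\ge k).\tag{4.1}$$
Second, (A2) gives $a_K(n)\ge2^n$ for some $K$ and all large $n$. So any fixed product of constants, powers of $n$ and weights $a_k(n)$ is eventually at most some $a_K(n)$. By (A2) again, the same is true of the $n$-th power of such a product. We call this *absorption*.

An operator $A$ is *bounded* if there is $l$ with $\|A\|_{l\to k}<\infty$ for all $k$. The bounded operators form a two-sided ideal. Bounded subsets of $X$ are relatively compact, by (4.1).

### Step 1. Cutting the matrix into blocks

Put $\gamma_k(n)=\|(I-P_n)TP_n\|_{0\to k}$, which increases with $k$. Let $q=2d$. A *cut sequence* is a sequence $0=n_0<n_1<\cdots$ with gaps at most $q$ such that $\gamma_k(n_b)\to0$ for every $k$. We show that one exists.

For $k\ge1$, choose $k^+>k$ with $\|T\|_{k^+-1\to k+1}<\infty$. By (4.1), $\gamma_k(n)\le C_ka_{k^+-1}(n)/a_k(n+1)$. Therefore
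$$a_k(n+1)\ge a_{k^+}(n)\ \Longrightarrow\ \gamma_k(n)\le C_k/a_1(n).\tag{4.2}$$
Fix $k\ge N$, and put $k_1=k$ and $k_{i+1}=k_i^+$. If
$$a_{k_i}(n+d-i+1)<a_{k_{i+1}}(n+d-i)\qquad\text{for all }i=1,\dots,d,$$
then $a_k(n+d)<a_{k_{d+1}}(n)$. For large $n$ this contradicts (A1). So (4.2) gives $\min_{n\le n'<n+d}\gamma_k(n')\to0$. A diagonal choice of $n_b\in[bd,(b+1)d)$ now yields a cut sequence.

For any cut sequence, write $T=D+U+L$ for the diagonal, strictly upper and strictly lower parts relative to the blocks $I_b=(n_{b-1},n_b]$. Let $D_b$ be the diagonal block on $I_b$. If $j\in I_b$, then $Le_j=(I-P_{n_b})Te_j$. Together with (4.1), this gives
$$\|L\|_{0\to k}<\infty,\qquad\|(I-P_n)L\|_{0\to k}=O(1/a_l(n+1))\qquad\text{for all }k,l.\tag{4.3}$$

### Step 2. Eigenvalues of truncations give non-zero contour integrals

**Lemma 4.1.** *Fix a cut sequence and $k\ge1$. For all large $b$ and every eigenvalue $\mu$ of $T_{n_b}$, there is a circle $\Gamma$ centred at $\mu$, of radius less than $1/a_k(n_b+1)$, such that the inverses $(z-T)^{-1}$, $z\in\Gamma$, exist and are equicontinuous, and*
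$$E_\Gamma=\frac1{2\pi i}\int_\Gamma(z-T)^{-1}\,dz\ne0.$$

The integral is taken pointwise. It defines an operator, by equicontinuity and the resolvent identity.

*Proof.* Put $n=n_b$, $\rho=1/a_k(n+1)$, $L'=(I-P_n)L$ and $B=T-L'$. Then $B$ is block upper triangular, with diagonal blocks $T_n,D_{b+1},D_{b+2},\dots$. List their eigenvalues in this order, with multiplicity, as $\lambda_1,\lambda_2,\dots$.

Since $\sum_j\rho/(2j^2)<\rho$, we can choose the radius in $(0,\rho)$ so that
$$\operatorname{dist}(\lambda_j,\Gamma)\ge\rho/(4j^2)\qquad\text{for all }j.$$
For $z\in\Gamma$, the map $z-B$ then has an inverse $R$ on the finitely supported sequences. Note that $|z|\le C_0a_c(n)+1$. In the following estimates for $R$, constants and seminorm indices do not depend on $b$, $\mu$ or $z$, provided $b$ is large.

If an $r\times r$ matrix $A$ has eigenvalues $\alpha_j$ of modulus at least $\theta$, the Cayley–Hamilton identity $\prod_j(I-A/\alpha_j)=0$ gives
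$$A^{-1}=\sum_{j<r}c_jA^j,\qquad\sum_j|c_j|\le(1+1/\theta)^r.\tag{4.4}$$
Let $r=n_{b'}$ with $b'\ge b$. Applying (4.4) to $z-B$ on $P_rX$ and using absorption, we get
$$\|RP_r\|_{0\to0}\le\big(1+4r^2a_k(r+1)\big)^r\big(2C_0a_c(r)+1\big)^r\le a_{k'}(r+1)\tag{4.5}$$
for some $k'$.

Next let $i\in I_{b'+1}$ and $x_i=(z-D_{b'+1})^{-1}e_i$. This block has size at most $q$. By (4.4) and absorption, $x_i$ is dominated coordinatewise by $a_{k''}(i)(I+|T|)^qe_i$ for some $k''$. Triangularity gives $Re_i=x_i+RP_rTx_i$. Since $r<i$, for every $l$ there are $l'$ and $C_l$ with
$$p_l(Re_i)\le p_l(x_i)+a_l(i)a_{k'}(i)p_0(Tx_i)\le C_la_{l'}(i)\qquad(i>n).$$
The first $n$ columns of $R$ are controlled by (4.5). So $R$ extends to an inverse of $z-B$ on $X$, equicontinuously for $z\in\Gamma$. Moreover, for some fixed $h$ and $C$,
$$\|R\|_{h\to0}\le Ca_{k'}(n+1).$$

By (4.3), $\|L'\|_{0\to h}\|R\|_{h\to0}\le\frac13$ for large $b$. Thus $\|L'R\|_{h\to h}\le\frac13$, and each $\|L'R\|_{h\to l}$ is bounded on $\Gamma$. Since $z-T=(I-L'R)(z-B)$, the series
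$$(z-T)^{-1}=R\sum_{j\ge0}(L'R)^j$$
converges and defines equicontinuous inverses on $X$. It also gives $\|(z-T)^{-1}L'\|_{0\to0}\le\frac12$.

Choose $u\in P_nX$ with $T_nu=\mu u$ and $p_0(u)=1$. Then $Tu=\mu u+L'u$, so
$$(z-T)^{-1}u=\frac{u+(z-T)^{-1}L'u}{z-\mu}.$$
Integration gives $p_0(E_\Gamma u-u)\le\frac12$. Hence $E_\Gamma\neq0$. ∎

### Step 3. The spectra of the truncations collapse to a point

From now on, suppose that $T$ is non-scalar and has no non-trivial hyperinvariant subspace. We derive a contradiction.

Each $E_\Gamma$ commutes with every operator commuting with $T$. Its kernel is therefore hyperinvariant, so $E_\Gamma$ is injective. If two circles from Lemma 4.1 bounded disjoint closed discs, the resolvent identity would give $E_\Gamma E_{\Gamma'}=0$, which is impossible.

So, for every $k\ge1$ and all large $b,b'$, any eigenvalues $\mu$ of $T_{n_b}$ and $\mu'$ of $T_{n_{b'}}$ satisfy
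$$|\mu-\mu'|\le\frac1{a_k(n_b+1)}+\frac1{a_k(n_{b'}+1)}.$$
The spectra therefore converge to a single point $\lambda$. Fix one cut sequence and replace $T$ by $T-\lambda$, which does not change the numbers $\gamma_k(n)$. Letting $b'\to\infty$, we obtain
$$\max\{|\mu|:\mu\in\sigma(T_{n_b})\}=O(1/a_k(n_b+1))\qquad\text{for every }k.\tag{4.6}$$
The same holds for every cut sequence containing the fixed one, because its limit point must be the same.

### Step 4. A power of $T$ is bounded

We first show that $D^{q^2}$ is bounded. Choose $h$ with $\|(I+|T|)^{q^2}\|_{h\to0}<\infty$, and suppose that $\|D^{q^2}\|_{h\to K}=\infty$ for some $K$. Then $\|D_b^{q^2}\|_{h\to K}\to\infty$ along an infinite set $\mathcal B$ of indices $b$.

Shrink $\mathcal B$ so that its blocks have the same length, and so that each interior position $i=n_{b-1}+t$, with $1\le t<|I_b|$ fixed, is of one of two types:

- **(α)** for every $k$ there is $l$ with $a_k(i+1)\le a_l(i)$ for all large $b\in\mathcal B$;
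- **(β)** there is $k$ such that, for every $l$, $a_k(i+1)\ge a_l(i)$ for all large $b\in\mathcal B$.

This is possible because, if (α) fails, a diagonal subsequence satisfies (β), and both properties pass to subsequences.

By (4.2), adding the positions of type (β) gives a new cut sequence. Consider the new blocks $J=(n,n']$ contained in the $I_b$ with $b\in\mathcal B$. By (α), for every $k$ there is $l$ such that eventually $a_k(n')\le a_l(n+1)$.

Call a quantity depending on $J$ *negligible* if it is $O(1/a_k(n'))$ for every $k$. By absorption, negligible quantities stay negligible when multiplied by fixed powers of $n'$ and $a_c(n')$.

By (4.6) and (4.3) for the new cut sequence, the eigenvalues of $T_n$ and $T_{n'}$ are negligible, and so are the entries $t_{ij}$ with $j\le n<i\le n'$. All entries of $T_{n'}$ are $O(a_c(n'))$.

Let $T_J$ be the diagonal block on $J$. For $1\le p\le q$, the difference
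$$\operatorname{tr}T_{n'}^p-\operatorname{tr}T_n^p-\operatorname{tr}T_J^p$$
is a sum over at most $(n')^p$ closed paths of indices that visit both $[1,n]$ and $J$. Each such path uses a negligible entry. Hence $\operatorname{tr}T_J^p$ is negligible for $1\le p\le q$. By Newton's identities, the non-leading coefficients of the characteristic polynomial of $T_J$ are negligible. By Cayley–Hamilton, so are the entries of $T_J^q$.

On the union of the blocks $I_b$, $b\in\mathcal B$, write $D=\tilde D+\tilde U+\tilde L$ relative to the new blocks. We have just shown that $\|\tilde D^q\|_{0\to k}<\infty$ for all $k$. The same holds for $\tilde L$, by (4.3).

Expand $(\tilde D+\tilde U+\tilde L)^{q^2}$ into words. A word without $\tilde L$ and with at least $q$ letters $\tilde U$ is zero, since an old block contains at most $q$ new ones. Any other word without $\tilde L$ contains $q$ consecutive letters $\tilde D$. So every non-zero word has the form $W_1GW_2$, where $G\in\{\tilde L,\tilde D^q\}$, $W_1$ is continuous, and $W_2$ is dominated by $(I+|T|)^{q^2}$. Each such word has finite $\|\cdot\|_{h\to K}$ norm. This contradicts the choice of $\mathcal B$. Thus $D^{q^2}$ is bounded.

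Now expand $T^{dq^2}=(D+U+L)^{dq^2}$. Words containing $L$ or $D^{q^2}$ are bounded. Any other word $V$ contains no $L$ and at least $d$ letters $U$, so $Ve_j$ is supported in $[1,j-d]$. By (A1), for $j>d$,
$$p_k(Ve_j)\le a_k(j-d)\,p_0(Ve_j)\le C_k\,a_N(j)\,p_0(Ve_j).$$
Since $p_0(Ve_j)=O(a_l(j))$ for some $l$, the operator $V$ is bounded. Hence $T^{dq^2}$ is bounded.

### Step 5. The Lomonosov–Hilden argument

Put $G=T^{dq^2}$, and choose $h$ with $\|G\|_{h\to k}<\infty$ for all $k$. Since $T\ne0$ and $\ker T$ is hyperinvariant, $G$ is injective.

The operator $G$ extends continuously from the Banach space $\ell_1(a_h)$ into $X$, so it is compact on $\ell_1(a_h)$. A non-zero eigenvalue would have a finite-dimensional eigenspace contained in $X$, and this would be hyperinvariant for $T$. Therefore
$$\|G^r\|_{h\to h}^{1/r}\to0.$$

Fix $x_0\ne0$. Let $V\subset X$ be an open $p_h$-ball about $x_0$ on which $p_h(x)$ and $p_h(G^2x)$ are bounded away from zero. The closure $\mathcal K$ of $G^2V$ in $X$ is compact and does not contain $0$.

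For $x\ne0$, the closure of $\{Ax:AT=TA\}$ is a non-zero hyperinvariant subspace, so it is $X$. By compactness, there are $A_1,\dots,A_m$ commuting with $T$ such that each point of $\mathcal K$ is mapped into $V$ by one of them. For each $r$ we can thus choose indices so that
$$A_{i_r}G^2\cdots A_{i_1}G^2x_0=(A_{i_r}G)\cdots(A_{i_1}G)\,G^rx_0\in V.$$
Each $\|A_iG\|_{h\to h}$ is finite. So the $p_h$-norm of this vector is at most
$$\big(\max_i\|A_iG\|_{h\to h}\big)^r\,\|G^r\|_{h\to h}\,p_h(x_0),$$
which tends to $0$. This contradicts the choice of $V$ and completes the proof of Theorem A. ∎
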